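# Chiral anomaly-free matter for all supersymmetric σ-models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every four-dimensional supersymmetric σ-model on a Kähler manifold of complex dimension $n\ge2$ is shown to have a chiral completion by $3n+3$ matter superfields, free of local and global anomalies. On $\mathbb{CP}^n$, $n\ge6$, no smaller completion avoids mirror fermions. For all compact Kähler cosets of simple groups we determine which non-abelian spectra can be made free of local anomalies with globally consistent $U(1)$ charges. Apart from the cubic anomalies, the net chirality is restricted only by an $E_6$ factor, which forces the number of families to be a multiple of three. Every allowed net chirality occurs in a fully gauged model with a positive metric and a supersymmetric vacuum. As an example, the smallest mirror-free model on $E_7/E_6\times U(1)$ has exactly three families.

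---

The scalars $z^\alpha$ of an $N=1$ σ-model are coordinates on a Kähler manifold $\mathcal M$ of complex dimension $n$, with metric $g_{\alpha\bar\beta}=K_{,\alpha\bar\beta}$. Their fermionic partners take values in the holomorphic tangent bundle $T$ [1]. A compact group $G$ of holomorphic isometries is described by Killing vectors $R_i^\alpha$, holomorphic functions $F_i$ and Killing potentials $M_i$:

$$\delta_iz^\alpha=R_i^\alpha,\qquad \delta_iK=F_i+\bar F_i,\qquad M_i=i\,(K_{,\alpha}R_i^\alpha-F_i).\tag{1}$$

Gauging $G$ produces a scalar potential proportional to $\sum_iM_i^2$ [2].

Matter superfields are fibre coordinates of a holomorphic vector bundle $V$ to which the action of $G$ lifts. The full target space $\mathcal X$ is the total space of $V$. As a smooth bundle with $G$-action, its tangent bundle is the pull-back of $E=T\oplus V$, so $E$ is the fermion content. The σ-model, gauge and mixed gravitational anomalies cancel locally if

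$$\mathrm{tr}_E\,Y=0,\qquad \mathrm{tr}_E\,Y^3=0\tag{2}$$

for all generators $Y$ of the structure group [3,4]. On a fully gauged coset $G/H$ this group is $H$, and (2) is also necessary. Covariant changes of the fermion connection affect the anomalies only by local counterterms. We do not allow Green–Schwarz terms.

Conditions (2) are solved by the mirror $V=T^*$, which destroys chirality. To avoid this, Groot Nibbelink and van Holten [5] extended the tensor couplings of [6] to

$$\delta_i\Psi^A=R^A_{i,B}\Psi^B+\lambda F_i\Psi^A .\tag{3}$$

They used the free $U(1)$ weight $\lambda$ to cancel the anomalies of $E_6/SO(10)\times U(1)$. It was then found that $\lambda$ is quantized, because it labels a line bundle, and that this can conflict with (2) [7].

Further models have been treated case by case. These include Grassmannians [8], the spinor completions of $SO(2N)/U(N)$, of which only finitely many are consistent [9], and two cosets of $E_7$ [10]. Moreover, the metric of fully gauged models was found to degenerate at the supersymmetric vacuum [9,11].

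In linear gauge theories chiral completions are known to exist [12], and there is a general method for finding anomaly-free charges [13]. That work concerns direct products with $U(1)$, in which charges can be rescaled. On a coset the Goldstone charges are fixed, and the allowed charges are tied to the non-abelian representations.

In this letter we prove three general statements. Result (I) cancels the anomalies on every Kähler manifold by one formula of optimal size. Result (II) gives the obstruction left by charge quantization on compact cosets. Result (III) supplies a non-singular supersymmetric vacuum for every allowed net chirality.

We start with the line bundle $D=\det T$. Its fibre coordinate transforms as $\delta_iS=R^\alpha_{i,\alpha}S$, and $|S|^2\det g$ is invariant. Its integer powers exist on any Kähler manifold, whether or not the Kähler class is integral. For an integer $m\ge1$ define

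$$V_m=T\;\oplus\;(T^*\otimes D^{m^3})\;\oplus\;(T^*\otimes D^{-m^3})\;\oplus\;D^{2m^2}\;\oplus\;D^{-m^2}\;\oplus\;D^{-m^2}.\tag{4}$$

The use of charge-shifted copies of a given representation follows [12].

**(I)** *On every Kähler manifold with $n\ge2$, and for every $G$, the matter $V_m$ of rank $3n+3$ cancels all local and global fermion anomalies. The resulting spectrum is chiral under the $U(1)$ of the complex structure. On $\mathbb{CP}^n=SU(n+1)/U(n)$ with $n\ge6$, every anomaly-free matter content of smaller rank contains the mirror $T^*$.*

Let $Y\in u(n)$ have eigenvalues $x_\alpha$. Put $p_k=\sum_\alpha x_\alpha^k$ and $y=m^3p_1$. For $E_m=T\oplus V_m$ we have

$$\begin{aligned}\mathrm{tr}\,Y&=2p_1+(ny-p_1)-(ny+p_1)+(2m^2-2m^2)\,p_1=0,\\ \mathrm{tr}\,Y^3&=\sum_\alpha\big[2x_\alpha^3-(x_\alpha-y)^3-(x_\alpha+y)^3\big]+6m^6p_1^3=-6y^2p_1+6m^6p_1^3=0 .\end{aligned}\tag{5}$$

Every configuration of the gauged model defines a $U(n)$ bundle on space-time, and the fermions couple to it through the fixed representation $E_m$. Their anomaly is therefore pulled back from a $U(n)$ gauge theory. Given (5), it is a character of $\Omega_5^{\rm Spin}(BU(n))$ [14].

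This group is known to vanish, as follows. The only entry of total degree five in the Atiyah–Hirzebruch spectral sequence is $H_4(BU(n);\mathbb Z_2)$, and the differentials $d_2$ entering and leaving it are dual to $Sq^2$. The relations

$$Sq^2c_1=c_1^2,\qquad Sq^2c_1^2=0,\qquad Sq^2c_2=c_1c_2+c_3\neq0$$

show that nothing survives. The gauginos, in the adjoint representation, add no anomaly.

To check chirality, take any $Y$ with all $x_\alpha>0$ and normalize $p_1=1$, so that $0<x_\alpha<1$. The positive charges are $x_\alpha$, $m^3-x_\alpha$ and $2m^2$. The negative ones are $-m^3-x_\alpha$ and $-m^2$. No two are opposite. The complex structure is such a generator. On a compact coset the centre of $H$ contains one as well, so no invariant mass term exists.

For the lower bound, suppose that $\mathrm{rk}\,V\le3n+2$. Irreducible representations of $SU(n)$ other than $\mathbf 1,\mathbf n,\bar{\mathbf n}$ have dimension at least $n(n-1)/2$, which is too large for $n\ge8$. For $n=7$ the $\mathbf{21}$ fits, and for $n=6$ the $\mathbf{15}$ or the $\mathbf{20}$ fits, up to conjugation. Each leaves room for singlets only. The cubic anomaly is then $1\pm3$, $1\pm2$ or $1$ respectively, so these cases are excluded.

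Thus $E$ consists of singlets and at most four further multiplets. Each is of the form $\mathbf n\otimes\det^a$, or conjugate to some $\mathbf n\otimes\det^b$, with $a,b$ integers. On $\mathbf n\otimes\det^a$,

$$\mathrm{tr}\,Y=(1+na)\,p_1,\qquad \mathrm{tr}\,Y^3=p_3+3a\,p_1p_2+(3a^2+na^3)\,p_1^3 .\tag{6}$$

Cancelling $p_3$ requires equal numbers of the two kinds. Cancelling $p_1p_2$ requires $\sum a=\sum b\equiv\sigma$. With one multiplet of each kind, $a=b$ and the mirror is present.

With two of each kind there are at most two singlets. Their charges add to zero by the linear condition, and hence so do their cubes. The remaining anomaly is

$$3\,(b_1b_2-a_1a_2)(2+n\sigma)\,p_1^3 .\tag{7}$$

Since $2+n\sigma\ne0$, this vanishes only if $\{a_1,a_2\}=\{b_1,b_2\}$. The mirror is again present, which proves (I).

If the holonomy is $SU(n)$, then $D$ is flat and (4) becomes vector-like. For $n\ge3$ a second universal solution, chiral under $SU(n)$ itself, is

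$$E=8\,T\oplus\Lambda^2T\oplus{\rm Sym}^2T^*\oplus D^{-3}\oplus D^{-4}\oplus D^{-5}\oplus D^{6}.\tag{8}$$

Its $SU(n)$ content is a familiar anomaly-free set. On $\Lambda^2T$ and ${\rm Sym}^2T$ the traces of $Y$ and $Y^3$ are $(n\mp1)p_1$ and $(n\mp4)p_3+3p_1p_2$. Conditions (2) therefore reduce to $3+4+5-6=6$ and $3^3+4^3+5^3=6^3$. Global anomalies are absent as before.

Kinetic terms are built from an invariant hermitian norm $\rho=\bar\Psi h\Psi$ on $V$. The potential $K+\rho$ of [5] defines a positive metric near the zero section. For compact $\mathcal M$ and small $\epsilon>0$, the potential

$$K_0=K+\epsilon\ln(1+\rho)\tag{9}$$

defines a positive metric on all of $\mathcal X$. Indeed, this metric is the restriction of the standard Kähler metric on the projective bundle $\mathbb P(V\oplus\mathcal O)$ [15].

We next ask which non-abelian spectra can occur. Let $G$ be simple and simply connected, and let $\mathcal M=G/H=G^{\mathbb C}/P$ be a compact Kähler coset. The semisimple part $H'=\prod_jH_j$ of $H$ is obtained by deleting $b$ nodes $l$ from the Dynkin diagram of $G$. The line bundles are the integer combinations of the corresponding fundamental weights $\Omega_l$ [7].

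Every representation of $H$ defines a matter bundle, and the anomalies of any homogeneous bundle depend only on the representation of $H$ on its fibre. The highest weight of an irreducible representation splits as $\lambda+\sum_l\chi_l\Omega_l$. Here $\lambda$ is the highest weight for $H'$, lying in the span of its roots, and the $\chi_l$ are the $U(1)$ charges. Integrality of the weight means precisely that

$$\chi_l\equiv-\langle\lambda,\alpha_l^\vee\rangle\pmod 1 .\tag{10}$$

Let $R$ be a representation of $H'$ containing the Goldstone representation $T$. We call $R$ *completable* if (2) can be satisfied by giving its remaining components charges allowed by (10) and adding line bundles.

Let $d_j$ be a non-trivial representation of $H_j$ of lowest dimension. Normalize the Dynkin index by $I(d_j)=1$; then $I$ is an integer for all representations [16]. Write $[r]$ for the class of the highest weight of $r$ modulo the root lattice, and define

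$$\nu_j(R)=\sum_{r\subset R|_{H_j}}I(r)\,[r].\tag{11}$$

The sum runs over irreducible components with multiplicity. It does not depend on the charges.

**(II)** *If $R$ is completable, its cubic $H'$ anomalies vanish and $\nu_j(R)=0$ for every $j$, with two exceptions:*

- *For $G=Sp(r)$, the factor containing the long simple root is unconstrained.*
- *For $G=Spin(2r)$ and $H_j=Spin(2k)$ with $k\ge4$, $\nu_j$ may also be the vector class.*

*Conversely, these conditions make $R$ completable whenever its matter part contains each $d_j$, as a singlet of the other factors. In all cases they make $R\oplus\bigoplus_j(d_j\oplus\bar d_j)$ completable. If $b=1$, five line bundles always suffice.*

Write $Y=\sum_jY_j+Y_0$ with $Y_0$ central. Let $a$ label the irreducible components $E_a$ of $E$, with charges $\chi_a=\sum_l\chi_{a,l}\Omega_l$. Terms linear in some $Y_j$ are traceless, so

$$\mathrm{tr}\,Y^3=\sum_j\mathrm{tr}\,Y_j^3+3\sum_j\mathrm{tr}_{d_j}Y_j^2\sum_aI_j(E_a)\,\chi_a(Y_0)+\sum_a\dim E_a\;\chi_a(Y_0)^3 .\tag{12}$$

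Here $I_j$ is the index with respect to $H_j$. The three sums must vanish separately.

We first show that the abelian anomalies are never an obstruction. Suppose the first two sums vanish. Then $\mathrm{tr}\,Y$ and $\mathrm{tr}\,Y^3$ depend only on $Y_0$, so they can be evaluated on $Y'=\sum_l\Omega_l(Y)\,\alpha_l^\vee$, which has the same central part. A weight $w$ of $E$ takes on $Y'$ the value

$$w(Y')=\sum_l\langle w,\alpha_l^\vee\rangle\,\Omega_l(Y).$$

The coefficients are integers, so this is the charge of a line bundle. Adding the duals of these line bundles cancels both traces.

For $b=1$ the two traces are integers $A_1,A_3$ in units of the minimal charge. Since $q^3\equiv q \pmod 6$, we have $A_3=A_1^3+6t$ for an integer $t$. They are cancelled by the five charges $-A_1,\,-t-1,\,-t+1,\,t,\,t$; compare [17].

Hence $R$ is completable if and only if its cubic anomalies vanish and the linear system

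$$\sum_aI_j(E_a)\,\chi_{a,l}=0\qquad\text{for all }j,l\tag{13}$$

has a solution obeying (10), with the Goldstone charges held fixed.

Now reduce (13) modulo 1. The weights of an irreducible representation $r$ of a simple group all lie in one class and add to zero, so

$$(\dim r)\,[r]=0 .\tag{14}$$

For $E_a=\bigotimes_kr_k$ we have $I_j(E_a)=I(r_j)\prod_{k\ne j}\dim r_k$. By (14), the factors with $k\neq j$ drop out of $I_j(E_a)\langle\lambda_a,\alpha_l^\vee\rangle$ modulo 1. Thus (13) implies

$$\langle\nu_j(R),\alpha_l^\vee\rangle\in\mathbb Z\qquad\text{for all }j,l .\tag{15}$$

Conversely, if (15) holds, the left side of (13) is an integer for any allowed charges. It can then be set to zero by shifting the charges of a single $d_j$, which has index one. A pair $d_j\oplus\bar d_j$ changes neither $\nu_j$ nor the cubic anomalies, so it can always be added for this purpose.

It remains to evaluate (15). The tensor product rule for the index, together with (14), gives

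$$\nu(r\otimes r')=\dim r'\;\nu(r)+\dim r\;\nu(r') .\tag{16}$$

So $\nu$ is determined by its values on the fundamental representations. A deleted node $l$ is joined to at most one node $k$ of $H_j$. The pairing $\langle\lambda,\alpha_l^\vee\rangle$ is then the coefficient of $\alpha_k$ in $\lambda$, multiplied by the Cartan integer $\langle\alpha_k,\alpha_l^\vee\rangle$. The possible factors are as follows.

- **$SU(N)$, $N\ge3$.** The cubic anomaly $A$ also obeys (16). On $\Lambda^k$ one has $I=\binom{N-2}{k-1}$ and $A=I\,(N-2k)/(N-2)$, so $kI-A=N\binom{N-3}{k-2}$. Hence $\nu\equiv A\pmod N$, and $\nu=0$ follows from the cubic condition.

- **$SU(2)$ and $Sp(k)$, including $Spin(5)$.** For the factor containing the long simple root of $G=Sp(r)$, the pairing is always integral. In every other embedding some deleted node is joined, with an odd Cartan integer, to a node at which $d_j$ has coefficient $\frac12$. This forces $\nu=0$.

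- **$Spin(2k+1)$, $k\ge3$.** The spinor has index $2^{k-3}$, so $\nu$ vanishes identically for $k\ge4$. For $k=3$ the coefficient of the spinor is $\frac12$ in $Spin(2r+1)$ and $\frac32$ in $F_4$, which forces $\nu=0$.

- **$Spin(2k)$, $k\ge4$.** A half-spinor has index $2^{k-4}$, so for $k\ge5$ the class $\nu$ is trivial or the vector class. In $Spin(2r)$ the deleted node is joined to the vector node, where the vector has coefficient 1 and the spinors have $\frac12$. In $E_r$ some deleted node is joined to a spinor node, where the vector has coefficient $\frac12$. For $Spin(8)\subset E_r$ two outer nodes have deleted neighbours, and together they detect all three non-trivial classes.

- **$E_6$ and $E_7$.** The coefficient of $d_j$ is $\frac23$ or $\frac43$ for $E_6$, and $\frac32$ for $E_7$. In both cases $\nu=0$ is forced.

This proves (II). For spectra made of the lowest representations, with multiplicities $n_r$, the conditions beyond the cubic ones read:

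| Factor of $H'$ | Condition |
|---|---|
| $SU(N\ge3)$, $Spin(2k+1\ge9)$, $Spin(2k\ge10)\subset Spin(2r)$ | none |
| $SU(2)$, $Sp(k)$ | $n_{2k}$ even ($k=1$ for $SU(2)$) |
| $Spin(7)$ | $n_8$ even |
| $Spin(8)\subset Spin(2r)$ | $n_{8_s}+n_{8_c}$ even |
| $Spin(8)\subset E_r$ | $n_{8_v}\equiv n_{8_s}\equiv n_{8_c}\pmod 2$ |
| $Spin(10)\subset E_r$ | $n_{10}+n_{16}+n_{\overline{16}}$ even |
| $Spin(12),\,Spin(14)\subset E_r$ | number of vectors even |
| $E_6$ | $n_{27}-n_{\overline{27}}\equiv0\pmod 3$ |
| $E_7$ | $n_{56}$ even |

The second line is Witten's condition [18]. Here it follows from the local anomalies, except in the symplectic case singled out in (II), where it has to be imposed separately.

Consider now the *net chirality*, meaning the content of $E$ under $H'$ modulo self-conjugate representations. For every factor other than $SU(N\ge3)$ and $E_6$, a non-zero $\nu_j$ can be removed by adding self-conjugate representations of index one. For $E_6$ this is impossible, because $\nu$ takes values in $\mathbb Z_3$ and is odd under conjugation.

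Define the net number of $E_6$ families by $N_f=\mathrm{tr}_R\,Y^5/\mathrm{tr}_{27}\,Y^5$, with $Y\in e_6$. Since $\mathrm{tr}\,Y=\mathrm{tr}\,Y^3=0$ for $E_6$, this quantity obeys (16). On $\mathbf{27}$, $\Lambda^2\mathbf{27}$, $\Lambda^3\mathbf{27}$ and $\mathbf{78}$ it equals $1,11,0,0$. The corresponding values of $\nu$ are $1,\ 2\cdot25,\ 0,\ 0$, and both invariants change sign under conjugation. So $\nu\equiv N_f\pmod3$ for all representations.

Given any $R_0$, we may apply (II) to $R_0\oplus T\oplus T^*$ with such additions. This gives the complete answer:

*A representation $R_0$ of $H'$ is the net chirality of a model obeying (2) if and only if its cubic anomalies vanish and, when $H'$ contains $E_6$,*

$$N_f\equiv0\pmod3 .\tag{17}$$

The last condition applies to $E_7/E_6\times U(1)$, $E_8/E_6\times SU(2)\times U(1)$ and $E_8/E_6\times U(1)^2$, and to no other coset. Multiples of three have been derived from anomalies in other settings, for example in six dimensions [19]. Here the cause is the quantization rule (10).

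We turn to the vacuum of the fully gauged theory. The singularities found in [9,11] occur for any Kähler potential if $V$ is a sum of irreducible homogeneous bundles. To see this, let $e$ be a root vector of the unipotent radical $U$ of $P$, and let $\bar e$ be its conjugate. On the fibre over the origin the Killing vector of $e$ then vanishes, while that of $\bar e$ does not. The difference of their squared norms is proportional to the Killing potential of $[e,\bar e]$. At a supersymmetric point the Killing vector of $\bar e$ is therefore null.

The remedy is to let $U$ act on the matter. For $m=2$ the bundle (4) contains both $L=D^8$ and $T^*\otimes L$. With $f_i=8R^\beta_{i,\beta}$ we couple these two summands by

$$\delta_iS=f_iS,\qquad \delta_i\Psi_\alpha=-R^\beta_{i,\alpha}\Psi_\beta+f_i\Psi_\alpha+f_{i,\alpha}S .\tag{18}$$

The last term is absent from (3). Equation (18) is the transformation law of the value and first derivative of a section of $L$. It therefore closes, and defines the jet bundle $J^1L$ globally. As a smooth $G$-bundle, $J^1L$ is still $L\oplus(T^*\otimes L)$, so the anomalies are unchanged. We write $\tilde V_2$ for (4) with this modification.

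**(III)** *On any compact Kähler coset $G/H$ as above, let $V=\tilde V_2\oplus W$, where $W$ is any representation of $H$ obeying (2). Then $\mathcal X$ has an everywhere positive invariant Kähler metric for which the fully gauged model has a supersymmetric vacuum with $H'$ unbroken. Every net chirality allowed by the criterion above is obtained in this way.*

The last sentence follows from (II), since $T\oplus\tilde V_2$ is anomaly-free and self-conjugate under $H'$. For the rest, choose on $\mathcal M$ the potential $K=-8\ln\det g$, where $g$ is an invariant Kähler metric. Its mixed second derivative is eight times the Ricci tensor, which is positive. Moreover $\delta_iK=f_i+\bar f_i$, and $|S|^2e^{-K}$ is invariant.

We first show that the open set $\mathcal X^\circ=\{S\ne0\}$ is an affine variety. The variables $z^\alpha$ and $\pi_\alpha=\Psi_\alpha/S$ parametrize a bundle $Z$ of affine spaces over $\mathcal M$. This is the twisted cotangent bundle, also known as the canonical extension [20].

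Over the origin, the point $\pi_\alpha=K_{,\alpha}$ is fixed by $H^{\mathbb C}$. Differentiating $\delta_iK=f_i+\bar f_i$ and using (18) shows that a generator $e$ of $U$ displaces this point by

$$\delta_e\pi_\alpha=K_{,\alpha\bar\beta}\,\overline{R^\beta_{\bar e}} .\tag{19}$$

These vectors span the fibre, so the $U$-orbit is open. Orbits of unipotent groups on affine varieties are closed [21], so the orbit is the whole fibre. As $\dim U=n$ and $U$ has no non-trivial finite subgroup, the stabilizer in $P$ is exactly $H^{\mathbb C}$.

Thus $Z=G^{\mathbb C}/H^{\mathbb C}$, which is affine because $H^{\mathbb C}$ is reductive. The space $\mathcal X^\circ$ is the fibre product over $Z$ of a $\mathbb C^*$-bundle and a vector bundle, so it is affine too.

An affine $G^{\mathbb C}$-variety has an equivariant closed embedding $\iota$ in a finite-dimensional representation [21], which we equip with a $G$-invariant norm. The components of $\iota$ have poles of finite order on $S=0$. For large $k$, therefore, $S^k\iota$ is holomorphic on all of $\mathcal X$. With $K_0$ from (9), set

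$$\tilde K=\frac1k\ln\Big(e^{kK_0}+|S^k\iota|^2\Big).\tag{20}$$

Both terms in the bracket transform like $|S|^{2k}$, so $\delta_i\tilde K=f_i+\bar f_i$. By the Cauchy–Schwarz inequality,

$$\tilde K_{,I\bar J}\;\ge\;\frac{e^{kK_0}}{e^{kK_0}+|S^k\iota|^2}\;(K_0)_{,I\bar J}\;>\;0\tag{21}$$

as hermitian matrices, where $I,J$ run over all the scalars $z^I$ of the model.

The vacuum is found by the minimization argument of Kempf and Ness [22]. On $\mathcal X^\circ$ the function $u=\tilde K-\ln|S|^2$ is globally defined and invariant. By (1) and (18) the Killing potentials are

$$\tilde M_i=i\,u_{,I}\,\delta_iz^I .\tag{22}$$

Since $u\ge\frac1k\ln|\iota|^2$ and $\iota$ is a closed embedding, the sets $\{u\le c\}$ are compact.

The fixed points of $H'$ in $\mathcal X^\circ$ form a closed submanifold. It is not empty, for it contains the points over the origin with $\pi_\alpha=K_{,\alpha}$ and all other matter fields zero. Hence $u$ attains a minimum on this submanifold. The gradient of $u$ there is $H'$-invariant, and so tangent to the submanifold. It must therefore vanish, and (22) gives $\tilde M_i=0$ for all $i$.

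This proves (III). The gauginos are self-conjugate under $H'$, so the massless fermions in this vacuum have the net chirality of $W$.

&nbsp;

As an application we work out the coset $E_7/E_6\times U(1)$. We normalize the charge so that the minimal line bundle $\mathcal O(1)$ is $\mathbf 1(3)$. The Goldstone multiplet is then $T=\mathbf{27}(2)$. By (10), a $\mathbf{27}$ has charge $2$ modulo 3, a $\overline{\mathbf{27}}$ has charge $1$ modulo 3, and singlet charges are multiples of 3. For any integer $t$ consider

$$E=\mathbf{27}(2)+\mathbf{27}(-1+3t)+\mathbf{27}(-1-3t)+\mathbf 1(-6)+\mathbf 1(3-9t)+\mathbf 1(3+9t).\tag{23}$$

The charges of the $\mathbf{27}$'s add to zero, and so do those of the singlets. This cancels the mixed and gravitational anomalies. The cubic anomaly is

$$27\,(6-54t^2)+(-162+1458t^2)=0 .\tag{24}$$

The spectrum is chiral, with three families and 57 matter superfields.

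No mirror-free model is smaller. If $\mathrm{rk}\,V\le57$, the matter consists of singlets and at most two multiplets $\mathbf{27}$ or $\overline{\mathbf{27}}$. Condition (17) leaves only one $\overline{\mathbf{27}}$ or two $\mathbf{27}$'s. In the first case the mixed anomaly makes the $\overline{\mathbf{27}}$ the mirror of $T$.

In the second case the mixed anomaly fixes the charges to be $-1\pm3t$. The singlet charges must then add to zero, while their cubes must cancel $27(6-54t^2)\ne0$. This takes at least three singlets. So every mirror-free model of minimal size has exactly three families and three singlets.

For $t=0$, all the matter fields are of the type (3). Normalizing $K$ so that $e^{-K}$ is the invariant metric on $\mathcal O(1)$, the invariant norm is

$$\rho=e^{K}g_{\alpha\bar\beta}\big(\Psi_1^\alpha\bar\Psi_1^{\bar\beta}+\Psi_2^\alpha\bar\Psi_2^{\bar\beta}\big)+e^{2K}|S_0|^2+e^{-K}\big(|S_1|^2+|S_2|^2\big).\tag{25}$$

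Equation (9) then gives positive kinetic terms everywhere. To gauge all of $E_7$ with a regular supersymmetric vacuum, one takes (23) as the representation $W$ in (III). The net number of families remains three, at the cost of additional matter that is self-conjugate under $E_6$.

For the coset $E_6/SO(10)\times U(1)$ of [5], the table shows that the $\mathbf{10}$ introduced there is an instance of a general rule. In any model made of singlets, vectors and spinors, an odd number of families requires an odd number of vector multiplets $\mathbf{10}$.

Some limits of these results should be noted. The bound $3n+3$ is optimal as a statement about all Kähler manifolds, but particular cosets admit smaller completions, as (23) shows. Result (II) and the example concern local anomalies, whereas (I) also covers global ones. The vacuum in (III) is classical, and we have included no superpotential. Removing the additional matter from the light spectrum, and coupling the models to supergravity, remain to be studied.
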